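\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp scattering thresholds and permanent breathing on an Ablowitz-Ladik nonlinear impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of norms $\nu$ for which an Ablowitz-Ladik impurity in a linear chain cannot trap any excitation, whatever its shape. All square-summable solutions of norm $\nu$ become free waves if and only if $\nu\le 1$ for a bulk impurity, and $\nu<3/2+\log 4$ for a surface impurity. These values were known only as thresholds for stationary modes. For large $\nu$ we prove that a single-site excitation stays trapped forever. It converges to a nonstationary periodic breather, and the norm it radiates tends to $\pi^2/8$ in the bulk and to $\pi^2/4$ at the surface as $\nu\to\infty$.
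\end{abstract}

\maketitle

One nonlinear site in a linear lattice is the simplest setting in which selftrapping competes with discrete diffraction. When the site is of Ablowitz-Ladik (AL) type~\cite{al}, the dimensionless amplitudes obey
\be
i\dot\psi_n+(1+\delta_{n,0}|\psi_0|^2)(\psi_{n+1}+\psi_{n-1})=0.
\label{model}
\ee
Here $n\in\mathbb Z$ for a bulk impurity, while $n\ge0$ and $\psi_{-1}=0$ for a surface impurity. The norm
\be
\nu=\log(1+|\psi_0|^2)+\sum_{n\ne0}|\psi_n|^2
\ee
is conserved, so solutions in $\ell^2$ exist for all times. The model is due to Molina~\cite{molina}, whose amplitudes are $\psi_n/\sqrt\nu$. He showed that stationary localized modes exist for $\nu>1$ in the bulk, and for $\nu\ge\nu_s\equiv3/2+\log4$ at the surface. He also saw numerically that a strong single-site excitation remains at the impurity and breathes. The stationary thresholds do not settle the dynamics. Since the linear band is bounded, a nonstationary state can have all its frequencies outside it and never radiate, and such a state could in principle have a smaller norm than any stationary mode.

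For the discrete nonlinear Schr\"odinger equation, Weinstein~\cite{weinstein} conjectured that all solutions below the excitation threshold decay. Small solutions were treated in Ref.~\cite{sk}, and an argument for all subthreshold norms is presented in Ref.~\cite{hennig}. Those works concern an on-site power acting at every site, at least quintic in one dimension. For a single on-site impurity, Yue {\it et al.}~\cite{yue} studied single-site data by a contraction argument, which needs three dimensions and is not sharp. For a point nonlinearity on the continuous line, large-data scattering is known in the defocusing cubic case~\cite{hkv}, and below the ground state for focusing powers higher than cubic~\cite{afh}. On the trapping side, convergence to a stationary impurity mode~\cite{kopylova} or to a discrete breather~\cite{ma,bambusi} has been proved in other lattices, for data that start close to it.

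In this Letter we show that the two stationary thresholds govern the whole dynamics of Eq.~(\ref{model}), and we identify the breathing state. Write the linear part of Eq.~(\ref{model}) as $\dot\psi=iL\psi$. A solution {\em scatters} if $\|\psi(t)-e^{itL}\psi_+\|\to0$ in $\ell^2$ as $t\to\infty$, for some $\psi_+\in\ell^2$. Let $z$ be the number of neighbors of the impurity: $z=2$ in the bulk and $z=1$ at the surface. We prove three statements.

(i) {\em In the bulk, all solutions of norm $\nu$ scatter if and only if $\nu\le1$.}

(ii) {\em At the surface, all solutions of norm $\nu$ scatter if and only if $\nu<\nu_s$.}

(iii) {\em Let $\psi_n(0)=\delta_{n,0}\sqrt{e^\nu-1}$, with $\nu$ sufficiently large. There are $\psi_+\in\ell^2$ and an exact $\ell^2$ solution $\psi^{\rm br}$, with $\psi^{\rm br}_0$ real and $\psi^{\rm br}(t+\pi/\Omega)=-\psi^{\rm br}(t)$, such that}
\be
\|\psi(t)-\psi^{\rm br}(t)-e^{itL}\psi_+\|\to0\qquad(t\to\infty).
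\label{resolution}
\ee
{\em Up to errors $O(\nu^{-1/2})$,}
\be
\|\psi_+\|^2=\frac{\pi^2}{4z},\qquad \Omega=\sqrt{z\nu},\qquad
\frac{\max_t|\psi_0^{\rm br}(t)|^2}{|\psi_0(0)|^2}=e^{-\pi^2/(2z)}.
\label{numbers}
\ee

Stationary modes do not scatter, so the ``only if'' parts of (i) and (ii) follow from Ref.~\cite{molina}. We use two standard tools~\cite{stein}. The first is van der Corput's estimate: for $[k_1,k_2]\subset[-\pi,\pi]$,
\be
\Big|\int_{k_1}^{k_2}e^{2it\cos k}M(k)\,dk\Big|\le C|t|^{-1/2}\Big(\sup|M|+\int_{k_1}^{k_2}|M'|\,dk\Big).
\label{vdc}
\ee
The second is the Hardy-Littlewood-Sobolev (HLS) inequality: convolution with $|t|^{-1/2}$ is bounded from $L^{4/3}(\mathbb R)$ to $L^4(\mathbb R)$.

In the bulk, the odd part of $\psi$ evolves linearly, and the even part solves Eq.~(\ref{model}) with a norm that is no larger. We may therefore take $\psi$ even. Both cases then live on $n\ge0$, with $(L\psi)_0=z\psi_1$, and $L$ is self-adjoint for $\|\psi\|^2=|\psi_0|^2+z\sum_{n\ge1}|\psi_n|^2$. Put
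\be
a=|\psi_0|^2,\qquad b=|\psi_1|^2,\qquad \rho=a+b,\qquad m=\sum_{n\ge2}|\psi_n|^2.
\ee
Equation (\ref{model}) becomes $\dot\psi=i(L\psi+F\delta)$, where $F=za\psi_1$ and $\delta$ is the unit vector at $n=0$. It conserves
\be
\nu=\log(1+a)+z(b+m),\qquad H=2z\re\sum_{n\ge0}\bar\psi_n\psi_{n+1}.
\ee

{\bf Radiation and evanescent field}: Fix $T>0$ and set $I=\int_0^T\rho^2dt$. In the proofs of (i) and (ii), the positive constants $c,C$ may depend on the solution, but not on $t$ or $T$.

For $\im\omega<0$ the lattice Green function is
\be
[(\omega-L)^{-1}\delta]_n=\frac{\xi^n}{\omega-z\xi},\qquad \xi+\xi^{-1}=\omega,\quad|\xi|<1.
\ee
On the real axis $\xi$ is real outside the band, and $\xi=e^{ik}$ for $\omega=2\cos k$, $0<k<\pi$. The spectral measure of $L$ at $\delta$ is thus
\be
\frac{2z\sin^2k}{\pi|2\cos k-ze^{ik}|^2}\,dk,
\label{spec}
\ee
which equals $dk/\pi$ for $z=2$ and $(2/\pi)\sin^2k\,dk$ for $z=1$. By Eq.~(\ref{vdc}) and HLS,
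\be
\Big\|\int_{T_1}^{T_2}F(t)e^{-itL}\delta\,dt\Big\|\le C\|F\|_{L^{4/3}(T_1,T_2)}.
\ee
Since $|F|^{4/3}\le C\rho^2$, Duhamel's formula shows that {\em the solution scatters if $I$ is bounded uniformly in $T$}.

To bound $I$ we separate the frequencies inside and outside the band, as Komech and Komech~\cite{kk} did for a Klein-Gordon field. The criterion above, and the device of pairing Duhamel's formula with the nonlinearity, are used in the continuum in Ref.~\cite{hkv}. There the defocusing sign closes the estimate. Here it will have to be closed by sharp inequalities.

Let $\hat F(\omega)=\int_0^Te^{-i\omega t}F\,dt$. For $0\le t\le T$, Laplace inversion gives
\be
\psi_n(t)=[e^{itL}\psi(0)]_n+\frac1{2\pi}\int_{\mathbb R}e^{i\omega t}\frac{\xi^n\hat F(\omega)}{\omega-z\xi}\,d\omega.
\label{laplace}
\ee
The contour can be moved to the real axis because the integrand is $O(\omega^{-2})$ at infinity and has at worst inverse square-root singularities at $\pm2$. Let $\eta_n(t)$, defined for all real $t$, be the contribution of $|\omega|>2$. Then $\psi=\eta+f$ on $[0,T]$, where
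\be
f_n(t)=\int_{-\pi}^{\pi}e^{2it\cos k+ink}g(k)\,dk,\qquad\|g\|_{L^2}\le C.
\label{free}
\ee
Indeed, the first term of Eq.~(\ref{laplace}) has this form by the method of images. The band contributes $g_1=\hat F\sin k/[\pi(\omega-z\xi)]$ on $(0,\pi)$, and Eq.~(\ref{spec}) gives
\be
2\pi z\|g_1\|_{L^2}^2=\|\psi(T)-e^{iTL}\psi(0)\|^2\le C.
\ee

For any bounded sequence $\chi$, group the sites in pairs $\bm\chi_j=(\chi_{2j},\chi_{2j+1})\in\mathbb C^2$ and define
\be
P_r\chi=(1-r)\sum_{j\ge0}r^j\bm\chi_{j+1},\qquad R(t)=|\bm f_0(t)|+\sup_{0\le r<1}|P_rf(t)|.
\ee
We claim that
\be
\sup_tR+\int_{\mathbb R}R^4dt\le C.
\label{maximal}
\ee
The first bound is clear from Eq.~(\ref{free}). For the second, note that the components of $P_rf$ are obtained by inserting in Eq.~(\ref{free}) the factor $M_r=e^{ilk}(1-r)/(1-re^{2ik})$, with $l=2,3$. It satisfies $|M_r|\le1$ and $\int|M_r'|\,dk\le8\pi$. Choose any measurable $r(t)$. The map from $g$ to a component of $P_{r(t)}f(t)$, composed with its adjoint, has the kernel
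\be
\int_{-\pi}^{\pi}e^{2i(t-s)\cos k}M_{r(t)}\overline{M_{r(s)}}\,dk=O(|t-s|^{-1/2}).
\ee
By HLS the map is bounded from $L^2$ to $L^4$, uniformly in the choice of $r(t)$. The same argument applies to $\bm f_0$, which proves Eq.~(\ref{maximal}).

Finally, let $d\mu=|\hat F|^2d\omega/[2\pi(\omega-z\xi)^2]$ on $|\omega|>2$. From the definition of $\eta_1$,
\be
\int_0^T\bar\eta_1F\,dt=\int[1-(z-1)\xi^2]\,d\mu.
\label{pairing}
\ee

{\bf Impurity in the bulk}: Let $z=2$ and $0<\nu\le1$. Then $a\le e-1$, so $\log(1+a)\ge a/2$ and $m+\rho<2$. Define $K=\sum_{j\ge0}|\bm\eta_j-\bm\eta_{j+1}|^2$. Plancherel's theorem and Eq.~(\ref{pairing}) give
\be
\int_{\mathbb R}K\,dt=\int(1-\xi^2)\,d\mu=\int_0^T(\bar\psi_1-\bar f_1)F\,dt\le\int_0^T(2ab+2R\rho^{3/2})\,dt.
\label{virial}
\ee
We now bound $K$ from below at each time. This step plays the role of the sharp Gagliardo-Nirenberg inequality for a point nonlinearity~\cite{hl}. Suppose $\rho>0$ and put
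\be
r^2=\frac m{m+\rho},\qquad\Delta=\sum_{j\ge1}|\bm\psi_j-r^j\bm\psi_0|^2,\qquad S=2\rho+4m.
\ee
The geometric profile $r^j\bm\psi_0$ has the same $m$ as $\psi$, so $\Delta\le4m$. Also $\nu\le S\le4\nu$. Expanding $\Delta$ gives
\be
(1+r)\re\langle\bm\psi_0,\bm\psi_0-P_r\psi\rangle=\rho+\frac{1-r^2}{2r}\Delta\ge\rho\,(1+\Delta/4),
\label{lower}
\ee
where the terms with $\Delta$ are absent if $m=0$. Since $\bm\eta_0-P_r\eta=\sum_jr^j(\bm\eta_j-\bm\eta_{j+1})$, we also have
\be
|\bm\psi_0-P_r\psi|\le\sqrt{K/(1-r^2)}+R,
\label{upper}
\ee
and this holds for every $0\le r<1$. Because $(1+r)^2(m+\rho)\le S$, Eqs.~(\ref{lower}) and (\ref{upper}) imply $\rho(1+\Delta/4)\le\sqrt{SK}+2R\sqrt\rho$. For nonnegative numbers, $x\le y+w$ implies $x^2\le y^2+2xw$. Hence
\be
SK\ge\rho^2(1+\Delta/2)-CR\rho^{3/2}.
\ee
Next, the definition of $\nu$ gives
\be
\nu\rho^2-2abS=2m(a-b)^2+\rho\{[\log(1+a)+2b]\rho-4ab\}.
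\ee
The expression in braces is at least $a^2/2-3ab/2+2b^2\ge\rho^2/10$. Using $\rho^2\ge(a-b)^2$ and $m+\rho\ge\nu/2$, we arrive at
\be
K-2ab\ge c[(1-\nu)\rho^2+D]-CR\rho^{3/2},\qquad D=\rho^3+(a-b)^2+\rho^2\Delta.
\ee
This is trivially true, with $D=0$, when $\rho=0$. We integrate and use Eqs.~(\ref{maximal}) and (\ref{virial}) with H\"older's inequality:
\be
(1-\nu)I+\int_0^TD\,dt\le CI^{3/4}.
\label{bulk}
\ee
For $\nu<1$ this bounds $I$, and the solution scatters.

At $\nu=1$ we need the energy, which obeys $|H|<2$. To see this, let $\alpha=a-\log(1+a)$. The triangle inequality gives
\be
1\mp\frac H2=\sum_{n\ge0}|\psi_{n+1}\mp\psi_n|^2-\alpha
\ge\big(\sqrt{a+b+m}-\sqrt{b+m}\big)^2-\alpha\ge\frac{a^2}{2+2\alpha}-\alpha.
\ee
The right-hand side is positive for $0<a<2$, because $\alpha\le a^2/(2+a)$. If $a=0$, the sum itself is positive.

Let $J=\im(\bar\psi_0\psi_1)$. We claim that along the solution
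\be
D+J^2\ge c\rho^2.
\label{coercive}
\ee
If not, there is a sequence of times with $\rho>0$ along which $\rho$, $(a-b)/\rho$, $J/\rho$ and $\Delta$ all tend to zero. Then $m\to1/2$, $r\to1$ and $|\re\bar\psi_0\psi_1|/\rho\to1/2$. As $\Delta\to0$, we can evaluate $H$ on the geometric profile:
\be
|H|=\lim\,4(1+r)(m+\rho)\,|\re\bar\psi_0\psi_1|/\rho=2.
\ee
This contradiction proves Eq.~(\ref{coercive}).

It remains to control $J$. Equation (\ref{upper}) at $r=0$ gives $|\psi_2-\psi_0|\le\sqrt K+R$. Thus $\dot\psi_0=2i\psi_1$ and $\dot\psi_1=2i\psi_0$, up to errors $O(\rho^{3/2}+\sqrt K+R)$, and
\be
\frac d{dt}[(a-b)J]=-8J^2+2(a-b)^2+O\big(\rho^3+\rho^{3/2}\sqrt K+\rho^{3/2}R\big).
\ee
We have $\int K\,dt\le C(1+I)$ by Eq.~(\ref{virial}), and $\int_0^T\rho^3dt\le CI^{3/4}$ by Eq.~(\ref{bulk}). The Cauchy-Schwarz inequality then gives $\int_0^TJ^2dt\le C(1+I)^{7/8}$. With Eqs.~(\ref{bulk}) and (\ref{coercive}) we get $I\le C(1+I)^{7/8}$. So $I$ is bounded, and (i) is proved.

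{\bf Surface impurity}: Now let $z=1$. The threshold mode no longer spreads over the lattice: it has $\xi^2=1/3$, $a=3$ and $b=1$. We use a quadratic form adapted to it. For a bounded sequence $\chi$ put $(U,V)=4P_{1/3}\chi$ and
\begin{align}
{\cal N}(\chi)&=\log(1+|\chi_0|^2)+|\chi_1|^2+\tfrac18(|U|^2+|V|^2),\\
Q(\chi)&=6|\chi_0|^2+18|\chi_1|^2+3|3\chi_0-U|^2+|7\chi_1-V|^2.
\end{align}
By the Cauchy-Schwarz inequality, ${\cal N}(\psi)\le\nu$.

The form $Q$ has two properties. First, for $\chi_n=\xi^n$ with real $|\xi|<1$, we have $U=8\xi^2/(3-\xi^2)$ and $V=\xi U$, so that
\be
Q=36-\frac{27(1-\xi^2)(1-3\xi^2)^2}{(3-\xi^2)^2}\le36.
\ee
Plancherel's theorem and Eq.~(\ref{pairing}) therefore give
\be
\int_{\mathbb R}Q(\eta)\,dt\le36\int d\mu=36\int_0^T\bar\eta_1F\,dt<\infty.
\label{Qvirial}
\ee

Second, for $0<\lambda\le1$,
\be
{\cal N}(\chi)\le\lambda\nu_s\quad\Longrightarrow\quad36|\chi_0\chi_1|^2\le\lambda Q(\chi).
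\label{sharp}
\ee
Since ${\cal N}(\chi/\sqrt\lambda)\le{\cal N}(\chi)/\lambda$, it is enough to treat $\lambda=1$. In this paragraph write $a=|\chi_0|^2$ and $b=|\chi_1|^2$, and suppose $Q<36ab$. Then $a>1/2$, so there is a $\kappa>0$ with
\be
36a=8\kappa+18+\frac{49\kappa}{\kappa+1}.
\label{kappa}
\ee
We have ${\cal N}>{\cal N}+(Q-36ab)/(8\kappa)$. We minimize the right-hand side over $U$ and $V$, using $|x|^2+\beta|y-x|^2\ge\beta|y|^2/(1+\beta)$. The terms in $b$ cancel by Eq.~(\ref{kappa}), leaving
\be
{\cal N}>\log(1+a)+p,\qquad p=\frac{(33\kappa+18)\,a}{8\kappa(\kappa+3)}.
\ee
Substituting Eq.~(\ref{kappa}) and expanding, one finds
\be
(1+a)\Big(p-\frac12\Big)-4=\frac{(\kappa-6)^2(320\kappa^3-96\kappa^2-9\kappa+162)}{3456\,\kappa(\kappa+1)^2(\kappa+3)}.
\ee
The cubic is positive, since $96\kappa^2+9\kappa\le105\max(1,\kappa^3)$. Hence
\be
{\cal N}>\log(1+a)+\frac4{1+a}+\frac12\ge\log4+\frac32=\nu_s,
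\ee
which proves Eq.~(\ref{sharp}).

Now let $\nu<\nu_s$, and fix $\nu/\nu_s<\lambda<\lambda'<1$. On $[0,T]$ the quantities $\chi_0,\chi_1,U,V$ for $\chi=\eta$ differ from those for $\chi=\psi$ by at most $4R$. They are therefore bounded, and ${\cal N}(\eta)\le\nu+CR$. When $R$ is below a fixed small constant, Eq.~(\ref{sharp}) applies to $\eta$. At all other times $|\eta_0\eta_1|^2\le CR^4$. In either case,
\be
36|\eta_0\eta_1|^2\le\lambda Q(\eta)+CR^4.
\ee
For any $\sigma>0$, Young's inequality gives
\be
|\eta_1F|\le|\eta_1|(|\eta_1|+R)(|\eta_0|+R)^2\le|\eta_0\eta_1|^2+\sigma|\bm\eta_0|^4+C_\sigma R^4.
\ee
Since $|\bm\eta_0|^4\le CQ(\eta)$, a small $\sigma$ yields $36|\eta_1F|\le\lambda'Q(\eta)+CR^4$. Equations (\ref{maximal}) and (\ref{Qvirial}) then give $(1-\lambda')\int Q(\eta)\,dt\le C$. Finally $\rho^2\le C[Q(\eta)+R^4]$, so $I$ is bounded and (ii) is proved.

{\bf Single-site excitation}: The initial condition in (iii) has $H=0$, so the conservation laws do not forbid complete diffraction. We follow the solution from one zero of $\psi_0$ to the next. From here on $\epsilon=\nu^{-1/2}$ is small, and constants do not depend on $\nu$.

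The solution has the form $\psi_n=i^nx_n$ with $x_n$ real. With $X=(x_2,x_3,\dots)$ and $v=(1,0,\dots)$,
\be
\dot x_0=-z(1+x_0^2)x_1,\qquad\dot x_1=x_0-x_2,\qquad\dot X=AX+x_1v.
\label{real}
\ee
Here $(AX)_n=x_{n-1}-x_{n+1}$, with the term $x_1$ omitted, so $A$ is antisymmetric. Besides the ordinary $\ell^2$ norm $\|X\|$ we use the dual pair $|X|_+=\sum n^2|x_n|$ and $|X|_-=\sup n^{-2}|x_n|$. The operator $A$ is bounded in all three norms. With $\langle t\rangle=1+|t|$, the usual half-line decay holds:
\be
|e^{tA}X|_-\le C\langle t\rangle^{-3/2}|X|_+.
\label{decay}
\ee
Indeed, the $(n,n')$ element of $e^{tA}$ has modulus $(2/\pi)|\int_0^\pi e^{2it\cos k}G\sin k\,dk|$, with $G=\sin[(n-1)k]\sin[(n'-1)k]/\sin k$. This is a trigonometric polynomial of degree less than $n+n'$, bounded by $\min(n,n')$ and vanishing at $0$ and $\pi$. Bernstein's inequality gives $|G'|+|G''|\le C(nn')^2$. One integration by parts and Eq.~(\ref{vdc}) give Eq.~(\ref{decay}).

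The angle $\theta=\arctan x_0$ is bounded and obeys $\dot\theta=-zx_1$. Integrating the last of Eqs.~(\ref{real}) by parts,
\be
X(t)=e^{tA}\Big[X(0)+\frac{\theta(0)}zv\Big]-\frac{\theta(t)}zv-\frac1z\int_0^te^{(t-s)A}Av\,\theta(s)\,ds.
\label{tail}
\ee
For the first two sites define $y=\operatorname{sgn}(x_0)\sqrt{\log(1+x_0^2)}$ and $\Gamma(y)=\sqrt{(e^{y^2}-1)/y^2}$, so that $d\theta/dy=1/\Gamma$. Introduce polar coordinates by $y=\sqrt E\sin\varphi$ and $\sqrt z\,x_1=-\sqrt E\cos\varphi$. The conserved norm is $E+z\|X\|^2$, and
\be
\dot\varphi=\sqrt z\Big[\Gamma(y)-\frac{x_2\sin\varphi}{\sqrt E}\Big],\qquad\dot E=2\sqrt{zE}\,x_2\cos\varphi.
\label{polar}
\ee

We first study one half-cycle, starting from $\varphi=0$ and any $(E,X)$ in
\be
{\cal B}=\{|E-\nu|\le8,\ \|X\|\le2\}.
\ee
By Eq.~(\ref{tail}) and conservation, $\|X\|+|E-\nu|\le C$ for $0\le t\le1$. In this region let $h(\varphi,E,x_2)=1/\dot\varphi$ and $\gamma(\varphi)=1/\Gamma(\sqrt\nu\sin\varphi)$. From $\Gamma^2=\int_0^1e^{sy^2}ds$ we get $0\le\partial_E\log\Gamma\le\frac12\sin^2\varphi$. Therefore
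\be
c\gamma\le h\le C\gamma,\qquad|\partial_Eh|+|\partial_{x_2}h|\le C\gamma\,(\sin^2\varphi+\epsilon^2).
\label{hbounds}
\ee
The function $1/\Gamma$ has Gaussian decay, and $\int_0^\infty dy/\Gamma=\pi/2$. Thus $\int_0^\pi\gamma\sin^2\varphi\,d\varphi=O(\epsilon^3)$ and $\int_0^\pi\gamma\,d\varphi=\pi\epsilon+O(\epsilon^3)$. It follows that $\varphi$ reaches $\pi$ at the time
\be
\tau=\pi\epsilon/\sqrt z+O(\epsilon^3).
\label{period}
\ee
Since $\theta$ vanishes at both ends of the half-cycle, Eq.~(\ref{tail}) can be written as
\be
-X(\tau)=W-e^{\tau A}[X(0)-W],\qquad W=\frac1z(1+e^{\tau A})^{-1}\int_0^\tau e^{(\tau-s)A}Av\,\theta(s)\,ds.
\label{map}
\ee
The inverse exists because $\tau$ is small, and $|W|_+\le C\epsilon$.

The key fact is that $W$ and $\tau$ depend very weakly on the starting point. For two points of ${\cal B}$ at distance $d=|E-\tilde E|+|X-\tilde X|_-$,
\be
|W-\tilde W|_++|\tau-\tilde\tau|\le C\epsilon^3d.
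\label{lip}
\ee
To prove this, take $\varphi$ as the independent variable. By Eq.~(\ref{hbounds}), the equations for $E$ and $X$ have Lipschitz constant $C\gamma/\epsilon$ in the norm $|E|+|X|_-$. Its integral over $[0,\pi]$ is bounded, so Gronwall's inequality keeps the two solutions within $Cd$ of each other at equal $\varphi$. Equation (\ref{hbounds}) then gives $\int_0^\pi|h-\tilde h|\,d\varphi\le C\epsilon^3d$, which also bounds $|t(\varphi)-\tilde t(\varphi)|$. Moreover $|\theta-\tilde\theta|\le C\epsilon^2d$, because $\partial_E\theta=y/(2E\Gamma)$. Inserting these bounds in Eq.~(\ref{map}), with $ds=h\,d\varphi$, gives Eq.~(\ref{lip}).

We now iterate. The single-site excitation starts at $\varphi=\pi/2$, $E=\nu$, $X=0$. Let $t_j$ be the time at which $\varphi=j\pi$, and set $E_j=E(t_j)$ and $X_j=(-1)^jX(t_j)$. The estimates above give $t_1=O(\epsilon)$, and Eq.~(\ref{tail}) gives
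\be
\Big|X_1+\frac{\pi}{2z}v\Big|_+\le C\epsilon.
\ee
Let $W_j$ and $\tau_j=t_{j+1}-t_j$ belong to the starting point $(E_j,X_j)$, and put $Y_j=X_j-W_j$. By the symmetry $x\to-x$, Eq.~(\ref{map}) applies at every step for which $(E_j,X_j)\in{\cal B}$. Together with conservation of the norm, it gives
\begin{align}
X_{j+1}-X_j&=-(1+e^{\tau_jA})Y_j,\nonumber\\
E_{j+1}-E_j&=2z\langle W_j,(1+e^{\tau_jA})Y_j\rangle,\label{steps}\\
Y_{j+1}&=-e^{\tau_jA}Y_j-(W_{j+1}-W_j).\nonumber
\end{align}
The first two lines and Eq.~(\ref{lip}) imply $|W_{j+1}-W_j|_+\le C\epsilon^3|Y_j|_-$. Iterating the third line and using Eq.~(\ref{decay}),
\be
|Y_j|_-\le C_0\langle t_j\rangle^{-3/2}+C\epsilon^3\sum_{l<j}\langle t_j-t_l\rangle^{-3/2}|Y_l|_-.
\ee
By Eq.~(\ref{period}), $\sum_{l<j}\langle t_j-t_l\rangle^{-3/2}\langle t_l\rangle^{-3/2}\le C\epsilon^{-1}\langle t_j\rangle^{-3/2}$. For small $\epsilon$, induction therefore gives
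\be
|Y_j|_-\le2C_0\langle t_j\rangle^{-3/2},\qquad\sum_{l<j}|W_{l+1}-W_l|_+\le C\epsilon^2,\qquad\|Y_j\|=\frac\pi{2z}+O(\epsilon),
\label{induction}
\ee
as long as the first $j$ points lie in ${\cal B}$. But then $\|X_{j+1}\|\le\|W_j\|+\|Y_j\|<2$, and $E_{j+1}=\nu-z\|X_{j+1}\|^2$. The next point is thus in ${\cal B}$ too, and Eq.~(\ref{induction}) holds for all $j$. The excitation is trapped forever.

Equations (\ref{steps}) and (\ref{induction}) show that $E_j\to E_\infty$, that $|W_j-W_\infty|_+\to0$, and that $(-1)^je^{-t_jA}Y_j$ has a limit $Z$ in $\ell^2$. In particular
\be
d_j\equiv|E_j-E_\infty|+|X_j-W_\infty|_-\to0.
\ee
By Eq.~(\ref{lip}), the vector $W$ belonging to the starting point $(E_\infty,W_\infty)$ is $W_\infty$ itself. Equation (\ref{map}) and conservation then show that the solution $x^{\rm br}$ starting there obeys $x^{\rm br}(t+\tau_\infty)=-x^{\rm br}(t)$, where $\tau_\infty=\lim\tau_j$. This is the breather.

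The phase converges as well. The last line of Eq.~(\ref{steps}) gives $\|Y_{j+1}\|^2-\|Y_j\|^2=O(\epsilon^3|Y_j|_-^2)$, so $\|Y_j\|^2-\|Z\|^2=O(\langle t_j\rangle^{-2})$. From $\nu=E_j+z\|W_j+Y_j\|^2$ and Eq.~(\ref{lip}),
\be
d_j\le C|W_j-W_\infty|_++C\langle t_j\rangle^{-3/2}\le C\epsilon^3d_j+C\langle t_j\rangle^{-3/2}.
\ee
So $d_j$ and $|\tau_j-\tau_\infty|$ are summable, and $t_j-j\tau_\infty$ has a limit. After a fixed shift of the time origin of $x^{\rm br}$,
\be
x(t)-x^{\rm br}(t)-(0,0,e^{tA}Z)\to0\quad\text{in }\ell^2
\label{limit}
\ee
along $t=t_j$. The sum $x^{\rm br}+(0,0,e^{tA}Z)$ solves Eqs.~(\ref{real}) up to the single error term $(e^{tA}Z)_2$, which tends to zero by Eq.~(\ref{decay}) and density. Gronwall's inequality on $[t_j,t_{j+1}]$, at fixed $\nu$, extends Eq.~(\ref{limit}) to all $t\to\infty$.

The wave $\zeta_n=i^n(e^{tA}Z)_n$, with $\zeta_0=\zeta_1=0$, solves $\dot\zeta=iL\zeta$ up to an error of the same size, which is integrable in time if $|Z|_+<\infty$. By density and unitarity, $e^{-itL}\zeta(t)$ has a limit $\psi_+$ for every $Z\in\ell^2$, and $\|\psi_+\|^2=z\|Z\|^2$. This proves Eq.~(\ref{resolution}).

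The first two formulas in Eq.~(\ref{numbers}) follow from Eqs.~(\ref{induction}) and (\ref{period}), with $\Omega=\pi/\tau_\infty$. The breather has norm $\nu-z\|Z\|^2$, and $|x_0^{\rm br}|$ peaks at $\varphi=\pi/2$. At that moment Eq.~(\ref{tail}) gives $\|X\|=\pi/(2z)+O(\epsilon)$. Hence
\be
\max_t\log(1+|\psi_0^{\rm br}|^2)=\nu-\frac{\pi^2}{4z}-\frac{\pi^2}{4z}+O(\epsilon),
\ee
which is the third formula. This completes the proof of (iii).

In conclusion, all excitations of a given norm escape from an AL impurity exactly when no stationary mode has that norm. The surface thus raises the threshold from $1$ to $3/2+\log4$ for the full dynamics. The breathing reported in Ref.~\cite{molina} is permanent at large $\nu$. Its peak intensity approaches the fraction $e^{-\pi^2/4}$ of the initial one in the bulk, and $e^{-\pi^2/2}$ at the surface. The limiting state is not stationary, so the attraction to stationary modes proved for the Klein-Gordon field~\cite{kk} fails here. Multifrequency states also occur in a discretized version of that model~\cite{comech}. Our proof of (iii) gives no explicit lower bound on $\nu$, and the onset of trapping for this particular initial condition, seen in Ref.~\cite{molina} near $\nu=7$ and $\nu=14.6$, remains to be determined analytically.

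\end{document}
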